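\documentclass[aps,prd,nofootinbib,preprint,tightenlines,eqsecnum]{revtex4}
\usepackage{amssymb,amsmath}

\newcommand{\md}{{\mathrm d}}
\newcommand{\OO}[1]{\mathcal{O}^{#1}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\PH}{\widehat{\mathcal{P}}}
\newcommand{\GG}{\mathcal{G}}

\begin{document}

\title{Connection variables, first order action,\\ BMS charges and the frame at spatial infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the canonical theory that follows from the Holst action with surface terms when the asymptotic conditions are weak enough for supertranslations to carry charge. The symplectic structure of the real Ashtekar-Barbero variables then differs from the metric one by a corner term. We show that one linear condition removes this term: the pull-back of the co-triad to large spheres must be closed through order $1/r$. Every asymptotically flat metric has such a co-triad, given by the linearized isometric embedding of the spheres in flat space. With this condition, and with no use of parity, the connection phase space with its unmodified symplectic structure is isomorphic to the product of the metric phase space and a pure gauge factor. The 3+1 form of the action splits in the same way. As a consequence, the whole BMS algebra, boosts and rotations included, and its logarithmic extension have finite and differentiable generators in connection variables, with charges that do not depend on the Barbero-Immirzi parameter. The isomorphism persists when the time gauge is imposed only asymptotically. We also prove that the usual frames fail under twisted parity conditions. Boosts are not canonical if even frame rotations of order $1/r$ are left free, or if the frame is fixed by any rotation invariant differential expression in the metric, such as the symmetric gauge.
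\end{abstract}

\maketitle

\section{Introduction}

Since the early 1960s the symmetries of an isolated gravitating system have been studied along two lines. At null infinity, Bondi, van der Burg, Metzner and Sachs (BMS) found a group that contains infinitely many supertranslations \cite{BMS}. At spatial infinity, the ADM formalism \cite{ADM} was completed by Regge and Teitelboim \cite{RT,BOM}, whose parity conditions make the symplectic structure finite and leave only the ten Poincar\'e charges. Henneaux and Troessaert reconciled the two pictures in the canonical theory by finding parity conditions under which supertranslations are charged \cite{HT1,HT2}. With Fuentealba, they later enlarged the algebra by logarithmic supertranslations \cite{FHT}. These constructions all use the spatial metric and its momentum.

For connection and triad variables \cite{AB}, the Poincar\'e generators were obtained by Thiemann in the self-dual case \cite{Thiemann}, and by Campiglia \cite{Campiglia} and Corichi and Reyes \cite{CR} in the real case. Corichi and Reyes also derived the Hamiltonian from a covariant action. They started from the Holst action \cite{Holst} with the surface terms of \cite{AES,CWE}, and showed that its 3+1 form is a well defined Hamiltonian action whose surface term gives the ADM energy and momentum. The phase spaces in these works obey the Regge-Teitelboim conditions, so that supertranslations are pure gauge.

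The step from Poincar\'e to BMS has proved harder in connection variables. Bakhoda \cite{Bakhoda} found conditions that give nonzero supertranslation charges, but the boost and rotation charges diverge under them, and that work concludes that the connection and metric descriptions are then not canonically equivalent. Bakhoda and Liu \cite{BL} therefore turned to the covariant phase space of solutions (see also \cite{FirstOrderST}). Using a symmetric tetrad, they obtain BMS charges whose Lorentz part depends on the Barbero-Immirzi parameter $\gamma$. To our knowledge, no canonical phase space in Ashtekar-Barbero variables carries the whole BMS algebra, and logarithmic supertranslations have been treated only in metric terms \cite{FHT,Girelli}. Our aim is to supply both, starting from the action used in \cite{CR}.

The difficulty lies in a known surface term. The symplectic structures of the two formulations differ by $(\kappa\gamma)^{-1}\oint\delta_1e^i\wedge\delta_2e^i$, where $e^i$ is the co-triad \cite{Thiemann,CWE,FP}. Strict parity makes this integral vanish, but the weaker conditions do not. One can subtract it by hand \cite{DPS}, at the price of changing the symplectic structure that makes the connection and the densitized triad a canonical pair. We use instead the fact that the integral also vanishes when the pull-back of $e^i$ to the sphere is closed. This turns out to restrict only the frame, and leaves the metric free.

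Several ingredients come from earlier work. The boundary two-form $\md e^i$ appears as a momentum density in \cite{FLP}, and its analogue at null infinity gives the dual charges of \cite{GGP}. Embedding a sphere isometrically in flat space is Weyl's problem \cite{Nirenberg}, familiar in gravity from the reference term of quasilocal energy \cite{BY}. Vincenti \cite{Vincenti} has shown that a reference tetrad, chosen for each metric, always lifts an algebra of residual symmetries to tetrad variables. We also use a reference frame. What we add is a choice for which the lift is \emph{canonical}, together with a proof that the customary choices do not have this property.

The plan of the paper is the following. Sec.~\ref{s:prelim} fixes the fall-off classes and states the results in metric variables that we take as input. Sec.~\ref{s:action} introduces the action and the condition on the frame. In Sec.~\ref{s:split} we bring the 3+1 action to a form in which its metric and internal parts separate. Sec.~\ref{s:ham} contains the Hamiltonian theory: the phase space, the generators, the obstruction met by other frames, and the extension beyond the time gauge. We conclude in Sec.~\ref{s:summary}. Three appendices contain the construction of the frames, the reduction of the constraints and surface terms, and the proof of the obstruction.

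\section{Preliminaries: asymptotically flat data and metric phase spaces}
\label{s:prelim}

Let $\Sigma$ be an oriented three-manifold formed by a compact set and one end, with Cartesian coordinates $x^a$ on the end. We write $r=|x|$ and $n=x/r$. The coordinate sphere $S_r$ bounds the region $\Sigma_r$, and integrals over $\Sigma$ are limits of integrals over $\Sigma_r$. The unit sphere has metric $\sigma_{AB}$, area form $\epsilon_{AB}$, derivative $D_A$ and Laplacian $\Delta$. The vectors $n_A:=\partial_An$ satisfy $n_A\times n_B=\epsilon_{AB}\,n$ and $D_An_B=-\sigma_{AB}\,n$. An index $r$ or $A$ on a Cartesian tensor means contraction with $n$ or $n_A$. For a vector $v$, the matrix $\hat v$ is defined by $\hat vw=v\times w$. Finally, $\kappa=8\pi G$, and $\gamma$ is real and nonzero.

We say that a smooth field $u$ belongs to $\OO{s}$ if its Cartesian components obey
\begin{equation}
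\partial^ku=O(r^{s-k+\varepsilon})\qquad\text{for all }k\geq0\text{ and all }\varepsilon>0\,.
\end{equation}
Thus $r^s\ln^jr$ times a smooth function of $n$ is in $\OO{s}$. Asymptotic expansions are assumed to be differentiable term by term. Families of fields must obey the bounds, together with their derivatives in the parameters, locally uniformly in those parameters. Tangent vectors are derivatives of such families.

An equivalent definition is that $r^{-s-\varepsilon}(r\partial_r)^ku(r,\cdot)$ stays bounded in $C^\infty(S^2)$. Hence a continuous linear operator on $C^\infty(S^2)$, applied on each sphere separately, preserves every class $\OO{s}$. We shall use this repeatedly.

By a \emph{metric phase space} we mean a set $\PP$ of ADM pairs $(q_{ab},p^{ab})$, defined by conditions at large $r$, with two properties:
\begin{enumerate}
\item[(P1)] $h_{ab}:=q_{ab}-\delta_{ab}\in\OO{-1}$ and $p^{ab}\in\OO{-2}$.
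\item[(P2)] Adding to $p^{ab}$ a symmetric tensor density in $\OO{-4}$ does not lead out of $\PP$.\footnote{The exponent $-4$ may be replaced by any lower one, here and in the fall-off of the Gauss constraint below.}
\end{enumerate}
The symplectic potential is $\Theta_{\rm ADM}=\frac1{2\kappa}\int p^{ab}\delta q_{ab}$, and the symplectic form is its exterior derivative, $\Omega(\delta_1,\delta_2)=\delta_1\Theta(\delta_2)-\delta_2\Theta(\delta_1)$. The constraints are
\begin{equation}
\mathcal H=\frac{p^{ab}p_{ab}-\frac12(p^a{}_a)^2}{\sqrt{\det q}}-\sqrt{\det q}\,\mathcal R\,,\qquad
\mathcal H_a=-2\nabla_bp^b{}_a\,,
\end{equation}
where $\nabla$ and $\mathcal R$ are the connection and scalar curvature of $q$. A finite function $F$ is a \emph{generator} if there is a vector field $X_F$, tangent to the phase space, such that
\begin{equation}\label{generator}
\delta F=\Omega(\delta,X_F)\qquad\text{for every tangent vector }\delta\,.
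\end{equation}
When $\Omega$ is a volume integral, this is differentiability in the sense of Regge and Teitelboim.

Our main example is the space $\PP_{\rm HT}$ of \cite{HT2}. There
\begin{equation}
q_{ab}=\delta_{ab}+\frac{\bar h_{ab}}r+\frac{h^{(2)}_{ab}}{r^2}+o(r^{-2})\,,\qquad
p^{ab}=\frac{\bar p^{ab}}{r^2}+\frac{p^{ab}_{(2)}}{r^3}+o(r^{-3})\,,
\end{equation}
with $\bar h_{rA}=0$ and the \emph{twisted parity conditions}
\begin{equation}
\bar h_{ab}=\bar h^{\rm even}_{ab}+2r\,\partial_a\partial_b(rU)\,,\qquad
\bar p^{ab}=\bar p^{ab}_{\rm odd}+r^2(\partial^a\partial^b-\delta^{ab}\partial^2)V\,,
\end{equation}
where $U(n)$ is odd and $V(n)$ is even. The constraints must also decay faster than their generic rate $r^{-3}$. We take $\mathcal H,\mathcal H_a\in\OO{-5}$. This excludes no solution, is preserved by the deformations below, and makes the smeared constraints absolutely convergent. Both (P1) and (P2) hold.

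We use the following results of \cite{HT2}. The integrals $\Theta_{\rm ADM}$ and $\Omega_{\rm ADM}$ converge on $\PP_{\rm HT}$. The asymptotic symmetries $\xi$ are labelled by a boost $b=\beta\cdot n$, a rotation $\alpha$, an even function $T$ and an odd function $W$, and have lapse and shift
\begin{align}
N&=rb+T-\tfrac12b\,(3\bar h_{rr}+\bar h^A{}_A)+O(r^{-1})\,,\notag\\
N^a&=(\alpha\times x)^a+\partial^a(rW)+2b\,\bar p^{rA}n_A^a+O(r^{-1})\,.\label{HTparameters}
\end{align}
Each has a generator\footnote{For boosts the parameters depend on the fields, which adds $\frac1{2\kappa}\int(\mathcal H\,\delta N+\mathcal H_a\delta N^a)$ to $\delta G_\xi$. To have (\ref{generator}) off the constraint surface as well, write $rh_{ab}$ and $r^2p^{ab}$ in place of $\bar h_{ab}$ and $\bar p^{ab}$ in (\ref{HTparameters}). This changes $N$ and $N^a$ only at order $r^{-1}$. The extra term is then a bulk variation. It contributes $\OO{-3}$ to the flow of $q$ and $\OO{-4}$ to that of $p$, and so respects all the conditions.}
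\begin{equation}
G_\xi(q,p)=\frac1{2\kappa}\int_\Sigma(N\mathcal H+N^a\mathcal H_a)+Q_\xi\,,
\end{equation}
where $Q_\xi$ is a surface integral of the four expansion coefficients. For supertranslations,
\begin{equation}\label{HTcharges}
Q_{T,W}=\frac1\kappa\oint_{S^2}\big[T\,\bar h_{rr}+W(\bar p^{rr}-\bar p^A{}_A)\big]\,.
\end{equation}
The Poisson brackets of the $G_\xi$ give the BMS algebra, up to constraints.

The phase spaces of \cite{RT} and \cite{HT1} also satisfy (P1) and (P2). So does that of \cite{FHT}, where $q$ and $p$ acquire terms $\ln r/r$ and $\ln r/r^2$. It is shown in \cite{FHT} that $\Omega_{\rm ADM}$ still converges, and that both the BMS transformations and the logarithmic supertranslations have generators, with a central term between the two kinds of supertranslation.

\section{First order action and asymptotic frames}
\label{s:action}

The action that we consider is that of \cite{CWE}, in the conventions of \cite{CR}:
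\begin{equation}\label{Holst}
S=\frac1{2\kappa}\left[\int_M\langle\Sigma\wedge F\rangle-\int_{\partial M}\langle\Sigma\wedge\omega\rangle\right],\qquad
\langle X,Y\rangle:=X_{IJ}\Big(Y^{IJ}+\frac1\gamma\star Y^{IJ}\Big)\,.
\end{equation}
Here $\Sigma_{IJ}=\frac12\epsilon_{IJKL}\,e^K\wedge e^L$ with $\epsilon_{0123}=1$, and $F$ is the curvature of the Lorentz connection $\omega$. We denote by $S_{(r)}$ its value on $M=[t_1,t_2]\times\Sigma_r$. In the time gauge, $e^0=N\md t$ and $e^i=e^i_a(\md x^a+N^a\md t)$. From now on $e^i$ stands for the spatial co-triad, and we set $N^i:=N^ae^i_a$.

Fix a co-triad $\bar e^i$ on $\Sigma$ that equals $\md x^i$ at large $r$. One exists because $\Sigma$ is parallelizable and $\pi_2(SO(3))=0$. We call a positively oriented co-triad $e^i=\bar e^i+f^i$ \emph{admissible} if
\begin{equation}\label{admissible}
f^i_a\in\OO{-1}\,,\qquad n_a\,\epsilon^{abc}\,\partial_bf^i_c\in\OO{-3}\,.
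\end{equation}
The first condition alone would put the second expression in $\OO{-2}$. So we are asking that the leading part of $f^i$ be closed on each sphere. The conditions are linear, and therefore variations $\delta e^i$ obey them too. No parity is assumed.

The Hodge decomposition on $S_r$ writes the pull-back of $f^i$ as $\partial_AY^i+\epsilon_A{}^B\partial_BZ^i$, with $Y^i$ and $Z^i$ of zero mean. By (\ref{admissible}), $Y^i\in\OO0$ and $\Delta Z^i\in\OO{-1}$, so that $Z^i\in\OO{-1}$. It follows that on the end
\begin{equation}\label{hodge}
f^i=\md Y^i+g^i\,\md r+w^i\,,\qquad Y^i\in\OO0,\quad g^i\in\OO{-1},\quad w^i_a\in\OO{-2}\,.
\end{equation}
Conversely, every such form obeys (\ref{admissible}). Let $f$ and $f'$ be two of them. Since $\oint\md Y\wedge\md Y'=0$,
\begin{equation}\label{isotropy}
\oint_{S_r}f^i\wedge f'^i=O(r^{-1+\varepsilon})\longrightarrow0\,.
\end{equation}
Likewise $f^i\wedge\md f'^i=\md Y^i\wedge\md g'^i\wedge\md r+\OO{-4}$, and the first term integrates to zero over every spherical shell. Hence
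\begin{equation}\label{CS}
C_r:=\frac12\int_{\Sigma_r}\big(f^i\wedge\md f^i+2f^i\wedge\md\bar e^i\big)
\end{equation}
converges to a finite functional $C[e]$, and its variations converge too.

Condition (\ref{admissible}) would be of no use if it restricted the metric. The geometric reason why it does not is that $e^i|_{S_r}=\md X^i$ says that $X$ embeds $S_r$ isometrically in $\mathbb R^3$, and nearly round spheres can always be embedded. Only the linearized problem is needed. Let $\mathfrak G$ be the group of smooth maps $R:\Sigma\to SO(3)$ of the following form, and $\mathfrak g$ its Lie algebra:
\begin{equation}\label{group}
\mathfrak G=\{R=1+\hat c(r)+\OO{-2}\}\,,\qquad\mathfrak g=\{\lambda=c(r)+\OO{-2}\}\,,
\end{equation}
where $c\in\OO{-1}$ depends on $r$ alone. In Appendix \ref{a:frames} we prove the following.

\emph{Every metric with $q-\delta\in\OO{-1}$ has an explicit admissible co-triad $s(q)$. The admissible co-triads of $q$ are exactly}
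\begin{equation}\label{factor}
e=R\,s(q)\,,\qquad R\in\mathfrak G\,.
\end{equation}

For a variation $\delta e$, let $\mu(\delta e)$ be its rotational part, so that $\hat\mu$ is the antisymmetric part of the matrix $m_{ij}=\delta e^i_a\,e^a_j$. Varying (\ref{factor}) gives
\begin{equation}\label{musplit}
\mu(\delta e)=\varrho(\delta)+R\,\mathsf S_q\,\delta q\,,\qquad\hat\varrho(\delta):=\delta R\,R^{-1}\,,\quad\varrho(\delta)\in\mathfrak g\,,
\end{equation}
where $\mathsf S_q\delta q$ is the rotational part of $\delta s$. As the appendix shows, the linear operator $\mathsf S_q$ acts on each sphere separately. It has a transpose $\mathsf S^\dagger_q$, with
\begin{equation}\label{transpose}
\int_{\Sigma_r}J\cdot\mathsf S_qu=\int_{\Sigma_r}(\mathsf S_q^\dagger J)^{ab}u_{ab}
\end{equation}
for every large $r$, and both operators preserve each class $\OO s$.

\section{3+1 splitting}
\label{s:split}

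Let $E^a_i=\sqrt{\det q}\,e^a_i$, and let $\Gamma^i$ be the spin connection, $\md e^i+\epsilon_{ijk}\Gamma^j\wedge e^k=0$. Given a connection $A^i_a$, we define
\begin{equation}\label{dictionary}
K^i_a=\frac{A^i_a-\Gamma^i_a}\gamma\,,\qquad K_{ab}=K^i_ae^i_b\,,\qquad p^{ab}=\sqrt{\det q}\,\big(K^{(ab)}-K^c{}_c\,q^{ab}\big)\,.
\end{equation}
The Gauss constraint $\GG_i=\partial_aE^a_i+\epsilon_{ijk}A^j_aE^a_k=\gamma\,\epsilon_{ijk}K^j_aE^a_k$ measures the antisymmetric part of $K_{ab}$. In frame components,
\begin{equation}\label{antisym}
\sqrt{\det q}\;K_{[ij]}=\frac1{2\gamma}\,\hat\GG_{ij}\,.
\end{equation}
To each metric phase space $\PP$ we associate the connection phase space
\begin{equation}\label{phasespace}
\PH:=\big\{(A,E)\ :\ e\text{ is admissible},\ \ (q,p)\in\PP,\ \ \GG_i\in\OO{-4}\big\}\,.
\end{equation}
The last condition is the counterpart of the faster decay of $\mathcal H$ and $\mathcal H_a$, and it too excludes no solution.

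We start from the decomposition carried out in Sec.~IV of \cite{CR}. It is an algebraic identity at finite $r$ and does not depend on the fall-off conditions. As in that work, we set $\omega^{ij}_a=-\epsilon_{ijk}\Gamma^k_a$, the value imposed by its field equation, and $\omega^{0i}_a=K^i_a$. With $\Gamma^i_t:=-\frac12\epsilon_{ijk}\omega_t^{jk}$, and with the terms on the initial and final slices absorbed in the kinetic term, it reads
\begin{align}
2\kappa\,S_{(r)}=\int\md t\,\bigg\{&\int_{\Sigma_r}\Big[-\frac2\gamma A^i_a\dot E^a_i+\frac2\gamma\,\GG_i\Big(\Gamma^i_t-\frac{\omega^{0i}_t}\gamma\Big)-N\mathcal C-N^a\mathcal C_a\Big]\notag\\
&+\oint_{S_r}\md S_a\Big[\frac4\gamma N^{[a}E^{b]}_iA^i_b+\frac{2NE^a_i}{\sqrt{\det q}}\Big(\partial_bE^b_i+\frac{\GG_i}{\gamma^2}\Big)\Big]\bigg\}\,.\label{CRaction}
\end{align}
The scalar and vector constraints $\mathcal C$ and $\mathcal C_a$ are recalled in Appendix \ref{a:constraints}. We evaluate (\ref{CRaction}) on histories in which $(A,E)$ is \emph{any} smooth curve in $\PH$, $N>0$, and
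\begin{equation}\label{multipliers}
N,\,N^a\in\OO0\,,\qquad\Gamma_t\in\mathfrak g\,,\qquad\omega^{0i}_t-\partial_iN\in\OO{-2}\,.
\end{equation}
In particular, the leading coefficients of the fields may depend on time, and the limits of lapse and shift may depend on the angles.

Consider first the kinetic term. From $\delta E^a_i=m_{jj}E^a_i-m_{ji}E^a_j$ and (\ref{antisym}),
\begin{equation}
-K^i_a\,\delta E^a_i=\sqrt{\det q}\,(K_{ji}-K_{ll}\,\delta_{ji})\,m_{ji}=\frac12\,p^{ab}\delta q_{ab}+\frac1\gamma\,\GG\cdot\mu(\delta e)\,.
\end{equation}
The spin connection contributes
\[
-\Gamma^i_a\,\delta E^a_i\,\md^3x=-\epsilon_{ijk}\,\Gamma^i\wedge e^j\wedge\delta e^k=\md e^k\wedge\delta e^k\,,
\]
and one integration by parts in (\ref{CS}) gives $\delta C_r=\int_{\Sigma_r}\md e^k\wedge\delta e^k-\frac12\oint_{S_r}f^k\wedge\delta f^k$. Therefore, for any co-triad,
\begin{equation}\label{potential0}
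-\frac1{\kappa\gamma}\int_{\Sigma_r}A^i_a\,\delta E^a_i=\frac1{2\kappa}\int_{\Sigma_r}p^{ab}\delta q_{ab}+\frac1{\kappa\gamma}\left[\int_{\Sigma_r}\GG\cdot\mu(\delta e)+\delta C_r+\frac12\oint_{S_r}f^i\wedge\delta f^i\right].
\end{equation}
On $\PH$ we can insert (\ref{musplit}) and define the shifted momentum
\begin{equation}\label{shifted}
P^{ab}:=p^{ab}+\frac2\gamma\,\big(\mathsf S^\dagger_q\,R^{-1}\GG\big)^{ab}\,.
\end{equation}
Since $P-p\in\OO{-4}$, property (P2) gives $(q,P)\in\PP$. By (\ref{transpose}), Eq.~(\ref{potential0}) becomes
\begin{equation}\label{potential}
-\frac1{\kappa\gamma}\int_{\Sigma_r}A^i_a\,\delta E^a_i=\frac1{2\kappa}\int_{\Sigma_r}P^{ab}\delta q_{ab}+\frac1{\kappa\gamma}\left[\int_{\Sigma_r}\GG\cdot\varrho(\delta)+\delta C_r+\frac12\oint_{S_r}f^i\wedge\delta f^i\right].
\end{equation}
The first two terms in the bracket converge, and the third tends to zero by (\ref{isotropy}).

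The remaining terms of the action are reduced in Appendix \ref{a:constraints}. For $N,N^a\in\OO1$, the constraints satisfy
\begin{equation}\label{constraintid}
\int_{\Sigma_r}\Big(N\mathcal C+N^a\mathcal C_a+\frac2\gamma\,\GG\cdot\lambda_N\Big)=\int_{\Sigma_r}\big(N\mathcal H+N^a\mathcal H_a\big)(q,P)+o(1)\,,
\end{equation}
with $\lambda_N$ given in (\ref{lambdaN}). Under (\ref{multipliers}), the combination
\begin{equation}
\tilde\Lambda^i:=\Gamma^i_t-\gamma^{-1}\omega^{0i}_t+\lambda^i_N
\end{equation}
differs from $\Gamma_t$ by an element of $\mathfrak g$ that does not involve $\Gamma_t$. It is thus a free multiplier in $\mathfrak g$. The surface term containing the shift is
\begin{equation}\label{shiftterm}
\frac4\gamma\oint_{S_r}\md S_a\,N^{[a}E^{b]}_iA^i_b=-2\oint_{S_r}\md S_a\,N^bP^a{}_b-\frac2\gamma\oint_{S_r}N^i\,\md e^i+o(1)\,.
\end{equation}
In a general frame the last integral survives for angle dependent shifts and adds a term in $1/\gamma$ to the supermomentum. Condition (\ref{admissible}) is just what makes it vanish.

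For an angle dependent lapse we include the term
\begin{equation}\label{Sref}
S^{\rm ref}_{(r)}:=-\frac1\kappa\int\md t\oint_{S_r}\md S_a\,(E^a_i-\delta^a_i)\,\partial_iN\,,
\end{equation}
which is familiar from the boost generators of \cite{Thiemann,CR}. It tends to zero whenever $N$ is a constant plus $\OO{-1}$. Collecting all the contributions, we obtain
\begin{align}
S_{(r)}+S^{\rm ref}_{(r)}={}&\int\md t\left\{\frac1{2\kappa}\int_{\Sigma_r}\big(P^{ab}\dot q_{ab}-N\mathcal H-N^a\mathcal H_a\big)-B_r\right\}\notag\\
&+\frac1{\kappa\gamma}\int\md t\int_\Sigma\GG\cdot\big(\varrho(\partial_t)+\tilde\Lambda\big)+\frac1{\kappa\gamma}\,C\Big|^{t_2}_{t_1}+o(1)\,,\label{main}
\end{align}
where the constraints are evaluated on $(q,P)$ and
\begin{equation}\label{Br}
B_r=\frac1{2\kappa}\oint_{S_r}\md S_a\big[N(\partial_bh_{ab}-\partial_ah_{bb})+h_{bb}\,\partial_aN-h_{ab}\,\partial_bN+2N^bP^a{}_b\big]\,.
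\end{equation}

Equation (\ref{main}) is the first of our main results, and it holds for every metric phase space. Its first line is the ADM action with the Regge-Teitelboim surface term. Its second line is always finite, and is differentiable for variations that vanish at $t_1$ and $t_2$. Hence \emph{the first order action is finite and differentiable whenever the metric action is, and the surface term in its Hamiltonian is the metric one for every $\gamma$.} Varying $\tilde\Lambda$ and $\GG$ gives $\GG=0$ and $\varrho(\partial_t)=-\tilde\Lambda$, after which the equation for $R$ is empty. Then $P=p$, and the remaining equations are Einstein's.

In particular, take $\PP=\PP_{\rm HT}$, $N=T+O(r^{-1})$ and $N^a=\partial^a(rW)+O(r^{-1})$, with $T>0$ and $W$ held fixed. Then $B_r$ tends to (\ref{HTcharges}), and the action is well defined, with the supertranslation generator as its Hamiltonian. For constant $T$ and arbitrary $W$ this is true of (\ref{Holst}) with no added term. The ADM energy and momentum found in \cite{CR} are the harmonics $\ell=0$ of $T$ and $\ell=1$ of $W$.

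\section{Hamiltonian formulation and BMS charges}
\label{s:ham}

\subsection{Phase space}

We give $\PH$ the standard symplectic structure, with no surface term:
\begin{equation}\label{Omega}
\Omega(\delta_1,\delta_2)=\frac1{\kappa\gamma}\int_\Sigma\big(\delta_1E^a_i\,\delta_2A^i_a-\delta_2E^a_i\,\delta_1A^i_a\big)\,.
\end{equation}
Consider the map
\begin{equation}
\Phi:\ \PH\to\PP\times(\mathfrak G\times\OO{-4})\,,\qquad(A,E)\mapsto(q,P;\,R,\GG)\,.
\end{equation}
It is a bijection. Given a point on the right, (\ref{factor}) gives $e$, and (\ref{shifted}) gives $p$, with $(q,p)\in\PP$ by (P2). Then (\ref{dictionary}) and (\ref{antisym}) give the symmetric and antisymmetric parts of $K_{ab}$, and hence $A$. Both directions are built from smooth pointwise operations, derivatives and fixed continuous operators on the sphere, so they take smooth families to smooth families.

Now take the exterior derivative of (\ref{potential}) at finite $r$. The term $\delta C_r$ drops out, and we find
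\begin{equation}\label{twoform}
\Omega^{(r)}=\Omega^{(r)}_{\rm ADM}(q,P)+\Omega^{(r)}_{\mathfrak G}(R,\GG)+\frac1{\kappa\gamma}\oint_{S_r}\delta_1e^i\wedge\delta_2e^i\,.
\end{equation}
Here $\Omega_{\mathfrak G}$ is the exterior derivative of $\Theta_{\mathfrak G}=\frac1{\kappa\gamma}\int\GG\cdot\varrho$, the canonical one-form on the cotangent bundle of $\mathfrak G$. It converges absolutely. The corner term tends to zero by (\ref{isotropy}). This proves our second main result.

\emph{For every metric phase space $\PP$ and every real $\gamma\neq0$, the form (\ref{Omega}) converges on $\PH$ if and only if $\Omega_{\rm ADM}$ converges on $\PP$. In that case $\Phi$ is a symplectic isomorphism,}
\begin{equation}\label{product}
\Omega=\Omega_{\rm ADM}(q,P)+\Omega_{\mathfrak G}(R,\GG)\,.
\end{equation}

This is an equality on the whole phase space, off the constraint surface as well as on it. Parity played no part in it. If $\Omega_{\rm ADM}$ diverges and is renormalized by a subtraction built from the asymptotic coefficients, as in \cite{CD}, then (\ref{twoform}) shows that the same subtraction renormalizes $\Omega$. Note also that, by (\ref{potential}), the pairing $\int A^i_a\,\delta E^a_i$ converges whenever $\Theta_{\rm ADM}$ does. The connection is then a covector on the space of admissible triads, with no parity condition on its $r^{-3}$ term.

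\subsection{Gauge transformations and asymptotic symmetries}

\subsubsection{Gauss constraint}

An internal rotation $g\in\mathfrak G$ acts by $R\mapsto gR$ and $\GG\mapsto g\GG$. It fixes $q$, $p$ and $R^{-1}\GG$, and therefore $P$. It also preserves $\Theta_{\mathfrak G}$. Its generator is then $\Theta_{\mathfrak G}$ evaluated on the flow,
\begin{equation}
\GG[\lambda]=\frac1{\kappa\gamma}\int_\Sigma\lambda\cdot\GG\,,\qquad\lambda\in\mathfrak g\,.
\end{equation}
No surface term appears, so there are no internal charges. By (\ref{product}), the quotient of the surface $\GG=0$ by $\mathfrak G$ is exactly $(\PP,\Omega_{\rm ADM})$.

For Regge-Teitelboim data, the rotation that makes an even frame admissible is even at order $1/r$ (Appendix \ref{a:frames}). Such rotations are gauge in \cite{Campiglia,CR}, so in that case (\ref{admissible}) is only a partial gauge fixing.

\subsubsection{BMS and logarithmic generators}

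Let $F$ be any generator on $\PP$, and set
\begin{equation}
\mathbf F(A,E):=F(q,P)\,.
\end{equation}
By (\ref{product}), $\mathbf F$ satisfies (\ref{generator}) on $\PH$, with the vector field that acts as $X_F$ on $(q,P)$ and fixes $(R,\GG)$. So $\mathbf F$ is finite and differentiable with respect to $A$ and $E$, and
\begin{equation}\label{algebra}
\{\mathbf F_1,\mathbf F_2\}=\{F_1,F_2\}_{\rm ADM}(q,P)\,,\qquad\{\mathbf F,\GG[\lambda]\}=0\,.
\end{equation}
These are strong equalities. On the Gauss surface $\mathbf F=F(q,p)$, which depends only on the metric and extrinsic curvature of the slice. Applying this to the generators recalled in Sec.~\ref{s:prelim}, we conclude the following.

\emph{The whole BMS algebra has finite and differentiable generators on $\PH_{\rm HT}$. Over the phase space of \cite{FHT}, so does its logarithmic extension, with the same central term as in metric variables. All the charges, including angular momentum and center of mass, equal the metric ones and are independent of $\gamma$.}

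Identity (\ref{constraintid}) puts the BMS generators in the usual form of constraints plus a surface integral,
\begin{equation}\label{BMSgen}
\mathbf G_\xi=\frac1{2\kappa}\int_\Sigma\Big(N\mathcal C+N^a\mathcal C_a+\frac2\gamma\,\lambda_N\cdot\GG\Big)+Q_\xi\,.
\end{equation}
Here $Q_\xi$ may be evaluated on (\ref{dictionary}), because $P$ and $p$ have the same expansion coefficients. No parity condition on the $r^{-2}$ term of the triad is needed to identify it. For supertranslations, the surface terms of Sec.~\ref{s:split} give
\begin{equation}
Q_{T,W}=-\frac1\kappa\lim_{r\to\infty}\oint_{S_r}\md S_a\Big[T\,\delta^a_i\,\partial_bE^b_i-(E^a_i-\delta^a_i)\,\partial_iT+\frac2\gamma\,N^{[a}E^{b]}_iA^i_b\Big],
\end{equation}
with $N^a=\partial^a(rW)$. The spin connection does not have to be subtracted from $A$.

We can also see how the frame moves. On the constraint surface, $\delta q_{ab}=2NK_{ab}+\mathcal L_{\vec N}q_{ab}$. We claim that, at large $r$,
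\begin{equation}\label{frameflow}
\delta e^i=NK^i+\mathcal L_{\vec N}e^i+(\nu\times e)^i\,,\qquad\nu=-\alpha+\mathsf W(2rb\,K)\quad\text{mod }\mathfrak g\,,
\end{equation}
where $\mathsf W$ is the embedding operator of Appendix \ref{a:frames}. By (\ref{musplit}), two variations that obey (\ref{admissible}) and induce the same $\delta q$ differ by an element of $\mathfrak g$. So it suffices to check that (\ref{frameflow}) obeys (\ref{admissible}). A lapse and shift in $\OO0$ contribute $\md N^i+\OO{-2}$, which has the form (\ref{hodge}). A rotation contributes $\mathcal L_{\alpha\times x}f-\alpha\times f$, which obeys (\ref{admissible}) because $\alpha\times x$ is tangent to the spheres. For the lapse $rb$, the claim is the defining property (\ref{Wdef}) of $\mathsf W$. Thus supertranslations need no compensating rotation, spatial rotations need a constant one, and boosts need one that is nonlocal on the sphere.

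\subsection{Other frame conditions and the obstruction to boosts}
\label{s:nogo}

One may ask whether a simpler frame would do. Take $\PP=\PP_{\rm HT}$, keep the form (\ref{Omega}), and replace (\ref{admissible}) by
\begin{equation}\label{otherframes}
e^i_a=\delta^i_a+\frac{\bar f_{ia}}r+\OO{-2}\,,\qquad\bar f=\tfrac12\bar h+\hat\theta\in\mathcal F\,.
\end{equation}
Here $\mathcal F$ is a closed linear space of smooth matrix valued functions on the sphere, in which every allowed $\bar h$ occurs. Let $X_b$ be the metric boost flow. We say that \emph{boosts lift} if, for every $b$, some vector field on the surface $\GG=0$ projects to $X_b$ and preserves the pull-back of $\Omega$. This is necessary for the existence of boost generators that reproduce the metric flow. In Appendix \ref{a:nogo} we prove the following.

\emph{Boosts do not lift, for any finite $\gamma$, in either of these cases:}
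\begin{enumerate}
\item[(a)] \emph{$\mathcal F$ contains $\hat\theta$ for every even vector $\theta(n)$.}
\item[(b)] \emph{$\mathcal F$ is given by $\theta=L_+\bar h^{\rm even}+L_-\bar h^{\rm odd}$, where $L_\pm$ are rotation invariant linear differential operators on the sphere, of any order.}
\end{enumerate}

Case (a) is the internal gauge freedom of \cite{Campiglia,CR}, which therefore cannot be kept. Case (b) includes the symmetric gauge $\theta=0$. It shows that the nonlocality of $\mathsf W$ cannot be avoided by any rotation invariant linear gauge. The proof of (b) uses the even trace-free part of $\bar h_{AB}$, so it does not apply to conditions that exclude this part, such as those of \cite{HT1}.

\subsection{Beyond the time gauge}

The product structure needs the time gauge only asymptotically. Consider fields on $\Sigma$ of the form
\[
e=Be'\,,\qquad\omega=B\omega'B^{-1}+B\,\md B^{-1}\,,
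\]
where $e'^0=0$ and $B$ is a field of pure boosts with $B-1\in\OO{-2}$. We impose no torsion condition. Define $A'^i=-\frac12\epsilon_{ijk}\omega'^{jk}+\gamma\,\omega'^{0i}$ and $\mathcal S_i=\epsilon_{ijk}\,\omega'^{0j}_aE'^a_k$. We require $(A',E')\in\PH$, $\omega'\in\OO{-2}$ and $\mathcal S_i\in\OO{-4}$.

The presymplectic form of (\ref{Holst}) is the exterior derivative of $\frac1{2\kappa}\int\langle\Sigma\wedge\delta\omega\rangle$. With $\eta=B^{-1}\delta B$ we have $\delta\omega=B(\delta\omega'-\md_{\omega'}\eta)B^{-1}$. Since $\langle\,,\rangle$ is invariant,
\begin{equation}
\langle\Sigma\wedge\delta\omega\rangle=\frac2\gamma\,E'^a_i\,\delta A'^i_a\,\md^3x+\langle\mathcal J',\eta\rangle-\md\langle\Sigma',\eta\rangle\,,\qquad\mathcal J':=\md_{\omega'}\Sigma'\,.
\end{equation}
The last term adds to the two-form surface integrals of $\langle\delta\Sigma',\eta\rangle$ and $\langle\Sigma',[\eta_1,\eta_2]\rangle$. These integrands are in $\OO{-3}$, so the integrals tend to zero.

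The components of $\mathcal J'$ are $\mathcal J'_{0i}=\GG_i-\gamma\mathcal S_i$ and $\mathcal J'_{ij}=-\epsilon_{ijk}\mathcal S_k$. They give $\langle\mathcal J',\hat\varrho\rangle=\frac2\gamma\,\GG\cdot\varrho$. We now apply (\ref{product}) to $(A',E')$, and set $L=BR$ and $\mathcal J=B\mathcal J'B^{-1}=\md_\omega\Sigma$. The result is
\begin{equation}
\Omega_{\rm Holst}=\Omega_{\rm ADM}(q,P)+\Omega_{\rm Lor}(L,\mathcal J)\,,\qquad\Theta_{\rm Lor}=\frac1{2\kappa}\int_\Sigma\langle\mathcal J,\delta L\,L^{-1}\rangle\,,
\end{equation}
where $\Omega_{\rm Lor}$ is the exterior derivative of $\Theta_{\rm Lor}$.

The six symmetric components of $\omega'^{0i}_ae'^i_b$, at fixed $A'$, do not appear. They are the known null directions of the Holst form \cite{CaSc}, which are fixed by second class constraints in the Dirac analysis \cite{BeS}. The quotient by them is the product of $\PP$ and a pure gauge factor for the Lorentz group, with Gauss constraint $\mathcal J=0$. The functions $F(q,P)$ are generators on it, with the algebra (\ref{algebra}) and the same charges.

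\section{Summary and discussion}
\label{s:summary}

We have extended the Hamiltonian derivation of Corichi and Reyes from the Poincar\'e group to the BMS group and its logarithmic enlargement. The new ingredient is condition (\ref{admissible}), which ties the frame at order $1/r$ to the embedding of large spheres in flat space. The Barbero-Immirzi parameter could enter at infinity in two places, the corner term in (\ref{twoform}) and the last integral in (\ref{shiftterm}), and this condition removes both.

In Sec.~\ref{s:split} we found that the 3+1 action is the metric action plus a decoupled internal part, for lapse and shift that tend to arbitrary supertranslations. In Sec.~\ref{s:ham} we found the same splitting for the phase space. Every generator of the metric theory therefore has a counterpart in real connection variables, with the same brackets and the same charge. Thus the loss of the Lorentz generators met in \cite{Bakhoda}, and the dependence on $\gamma$ reported in \cite{BL}, are not forced by the presence of supertranslations. Those works use other boundary conditions, so their results do not conflict with ours. Sec.~\ref{s:nogo} shows that the choice of frame does matter.

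The scope of these results should be kept in mind. We have taken the metric generators from \cite{HT2,FHT}, and differentiability has its usual meaning (\ref{generator}). We have not studied the existence of finite flows. The covariant action was treated for lapse and shift in $\OO0$, and it needs the term (\ref{Sref}) when the limit of the lapse depends on the angles. Boosts and rotations enter through their canonical generators. Outside the time gauge, we have treated the symplectic structure and the generators, but have not repeated the Dirac analysis.

Two questions seem worth pursuing. At a finite boundary of positive curvature, the full Weyl theorem allows one to impose $e^i=\md X^i$ exactly, and it would be useful to compare the surface term of (\ref{Holst}) in that frame with the quasilocal energy of \cite{BY}. Also, since (\ref{admissible}) involves the triad alone and leaves the brackets of $A$ and $E$ untouched, one may try to impose it in a loop representation.

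\appendix

\section{Construction of admissible frames}
\label{a:frames}

We first solve the linearized embedding problem, which is classical. Given a symmetric Cartesian tensor $h$ on the unit sphere, we look for $X:S^2\to\mathbb R^3$ with
\begin{equation}\label{weyl}
n_A\cdot\partial_BX+n_B\cdot\partial_AX=h_{AB}\,.
\end{equation}
For $X=v^An_A+u\,n$, this reads $2D_{(A}v_{B)}+2u\,\sigma_{AB}=h_{AB}$. By the decomposition into tensor harmonics, the trace-free part of $h_{AB}$ is
\[
h^{\rm tf}_{AB}=(2D_AD_B-\sigma_{AB}\Delta)\phi+2D_{(A}\,\epsilon_{B)}{}^CD_C\psi\,,
\]
for unique $\phi$ and $\psi$ with harmonics $\ell\geq2$. They are found from
\[
\Delta(\Delta+2)\phi=D^AD^Bh^{\rm tf}_{AB}\,,\qquad\Delta(\Delta+2)\psi=-D^AD^B\big(\epsilon_A{}^Ch^{\rm tf}_{CB}\big)\,.
\]
A solution of (\ref{weyl}) is then
\begin{equation}\label{weylsol}
v_A=D_A\phi+\epsilon_A{}^BD_B\psi\,,\qquad u=\tfrac14h^A{}_A-\tfrac12\Delta\phi\,.
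\end{equation}
For a homogeneous solution, $v$ is a conformal Killing field and determines $u$. These solutions form a six dimensional space, which must therefore consist of the Euclidean motions $X=a+c\times n$.

The linear map $\theta\mapsto(\theta\times n_A)_{A=1,2}$ is injective. Its image lies in the three dimensional space of pairs $Z_A$ with $n_{(A}\cdot Z_{B)}=0$, and so it is all of that space. By (\ref{weyl}), there is then a unique $\theta=:\mathsf Wh$ such that
\begin{equation}\label{Wdef}
\tfrac12h\,n_A+(\mathsf Wh)\times n_A=\partial_AX\,,
\end{equation}
with $X$ given by (\ref{weylsol}). The operator $\mathsf W$ is composed of differential operators with smooth coefficients and the inverse of $\Delta(\Delta+2)$ on $\ell\geq2$. Hence both $\mathsf W$ and its $L^2$ transpose are continuous on smooth fields. If $h$ is even, then $X$ is odd and $\mathsf Wh$ is even.

Now let $q=Q_{ij}\,\bar e^i\bar e^j$ be a metric with $h\in\OO{-1}$. Let $\zeta(r)$ be a cut-off function, equal to one at large $r$ and supported where $\bar e^i=\md x^i$. Applying $\mathsf W$ on each sphere, we define
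\begin{equation}\label{section}
s(q):=\exp(\hat\theta)\,Q^{1/2}\,\bar e\,,\qquad\theta=\zeta\,\mathsf Wh\in\OO{-1}\,.
\end{equation}
This is exactly a co-triad of $q$. At large $r$ it equals $1+\frac12h+\hat\theta+\OO{-2}$. By (\ref{Wdef}), the pull-back of $\frac12h+\hat\theta$ to $S_r$ is $\partial_A(rX)$, so $s(q)$ is admissible.

Any other positively oriented co-triad of $q$ is $e=R\,s(q)$, with $R$ valued in $SO(3)$. The first condition in (\ref{admissible}) is equivalent to $R-1\in\OO{-1}$. Then $R^TR=1$ gives $R=1+\hat\vartheta+\OO{-2}$ with $\vartheta\in\OO{-1}$, and so
\[
e-s(q)=\vartheta\times\md x+\OO{-2}\,.
\]
If $\vartheta=c(r)+\OO{-2}$, this obeys (\ref{admissible}). Conversely, suppose that it obeys (\ref{admissible}). By (\ref{hodge}), the field $X=Y/r$ satisfies $\partial_AX=\vartheta\times n_A+\OO{-2}$, and therefore solves (\ref{weyl}) with a source in $\OO{-2}$. The particular solution (\ref{weylsol}) is then in $\OO{-2}$, so that $X=a(r)+c(r)\times n+\OO{-2}$. It follows that $(\vartheta-c)\times n_A\in\OO{-2}$, and hence $\vartheta=c(r)+\OO{-2}$. This proves (\ref{factor}).

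Finally, varying (\ref{section}) gives
\[
\mathsf S_q\,\delta q=J(\theta)\,\zeta\,\mathsf W\delta q+M_q\,\delta q\,.
\]
Here $J(\theta)=\int_0^1\exp(\tau\hat\theta)\,\md\tau$ comes from the derivative of the exponential, and $M_q$ is a pointwise linear map that comes from the variation of $Q^{1/2}$. Both have coefficients in $\OO0$. Since $\mathsf W$ does not act on $r$, the operator $\mathsf S^\dagger_q=\mathsf W^\dagger\zeta J^T+M_q^T$ satisfies (\ref{transpose}) with no boundary term. Both $\mathsf S_q$ and $\mathsf S_q^\dagger$ preserve each $\OO s$.

\section{Constraints and surface terms}
\label{a:constraints}

Write $\mathcal S_i=\GG_i/\gamma$. Let $F^i_{ab}$ be the curvature of $A$, and $\mathcal D$ the derivative defined by $\Gamma$. The constraints in (\ref{CRaction}) are \cite{CR}
\begin{align*}
\mathcal C_a&=\frac2\gamma\Big[F^i_{ab}E^b_i-(1+\gamma^2)K^i_a\mathcal S_i\Big]\,,\\
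\mathcal C&=\frac{E^a_iE^b_j}{\sqrt{\det q}}\Big[\epsilon_{ijk}F^k_{ab}-2(1+\gamma^2)K^i_{[a}K^j_{b]}-\frac{2(1+\gamma^2)}\gamma\,\epsilon_{ijk}\mathcal D_{[a}K^k_{b]}\Big]\,.
\end{align*}
We insert $F^i_{ab}=\mathcal R^i_{ab}+2\gamma\,\mathcal D_{[a}K^i_{b]}+\gamma^2\epsilon_{ijk}K^j_aK^k_b$, where $\mathcal R^i_{ab}$ is the curvature of $\Gamma$. Using $\mathcal R^i_{ab}E^b_i=0$, $\epsilon_{ijk}e^a_ie^b_j\mathcal R^k_{ab}=-\mathcal R$ and (\ref{antisym}), we get
\begin{align}
\mathcal C_a&=\mathcal H_a(q,p)-2\sqrt{\det q}\;\nabla^bK_{[ab]}-\frac2\gamma\,K^i_a\mathcal S_i\,,\label{Ca}\\
\mathcal C&=\mathcal H(q,p)+\frac2\gamma\,\partial_a(e^a_i\mathcal S_i)-\frac{\mathcal S_i\mathcal S_i}{2\sqrt{\det q}}\,.
\end{align}

Smear these with $N,N^a\in\OO1$. Every integration by parts below leaves a surface integrand in $\OO{-3}$, whose integral tends to zero. By (\ref{antisym}), the middle term of (\ref{Ca}) gives $2\int\mathcal S\cdot\mu(\mathcal DN)$, where $\mathcal DN$ denotes the variation $\delta e^i=\mathcal DN^i$.

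Next we replace $p$ by $P$. This increases $\int(N\mathcal H+N^a\mathcal H_a)$ by
\[
\int(P-p)^{ab}\big(\mathcal L_{\vec N}q_{ab}+Nk_{ab}\big)=2\int\mathcal S\cdot R\,\mathsf S_q\big(\mathcal L_{\vec N}q+Nk\big)\,,
\]
where $k_{ab}=(\det q)^{-1/2}\big(q_{ac}q_{bd}-\frac12q_{ab}q_{cd}\big)(P+p)^{cd}\in\OO{-2}$. This proves (\ref{constraintid}), with
\begin{equation}\label{lambdaN}
\lambda_N^i=\frac1\gamma\big(e^a_i\,\partial_aN+N^aK^i_a\big)+\Big[R\,\mathsf S_q\big(\mathcal L_{\vec N}q+Nk\big)-\mu(\mathcal DN)\Big]^i+\frac{N\mathcal S_i}{4\sqrt{\det q}}\,.
\end{equation}

Suppose now that $N,N^a\in\OO0$. Then $\mathcal DN^i=\md N^i+\OO{-2}$ obeys (\ref{admissible}), and it induces $\delta q=\mathcal L_{\vec N}q$. By (\ref{musplit}), $\mu(\mathcal DN)-R\,\mathsf S_q\mathcal L_{\vec N}q$ is in $\mathfrak g$. The other terms of (\ref{lambdaN}) add up to $\gamma^{-1}\partial_iN+\OO{-2}$. With (\ref{multipliers}), this gives $\tilde\Lambda-\Gamma_t\in\mathfrak g$, as stated in the text.

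We turn to the surface terms. The identity $\epsilon^{abc}\epsilon_{ijk}e^k_c=e^a_iE^b_j-e^b_iE^a_j$ and the definition of $\Gamma$ give
\[
\oint N^i\,\md e^i=-\oint\md S_a\,(N^aE^b_j-N^bE^a_j)\,\Gamma^j_b\,.
\]
Also $(N^aE^b_j-N^bE^a_j)K^j_b=-N^bP^a{}_b+\OO{-4}$. Together these prove (\ref{shiftterm}).

For the lapse, write $f=\frac12h+\hat\theta+\OO{-2}$, where $\hat\theta$ is the antisymmetric part of $f$. Then
\[
E^a_i-\delta^a_i=\tfrac12(h_{bb}\,\delta_{ai}-h_{ai})-\epsilon_{aji}\,\theta^j+\OO{-2}\,.
\]
Up to $o(1)$, the lapse term of (\ref{CRaction}) and $2\kappa S^{\rm ref}_{(r)}$ add up to the time integral of
\[
2\oint\md S_a\big[N\,\delta^a_i\,\partial_bE^b_i-(E^a_i-\delta^a_i)\,\partial_iN\big]\,.
\]
The terms in $\theta$ combine into $-2\oint\md S\cdot{\rm curl}(N\theta)=0$. The terms in $h$ give the lapse part of $-2\kappa B_r$. This completes the derivation of (\ref{main}).

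On $\PP_{\rm HT}$, the condition $\bar h_{rA}=0$ gives $n^a(\partial_bh_{ab}-\partial_ah_{bb})=2\bar h_{rr}/r^2$ at leading order, and the terms of (\ref{Br}) with $\partial N$ drop out. The leading radial momentum constraint is $D_A\bar p^{rA}=\bar p^A{}_A$. After one integration by parts on the sphere, $B_r$ tends to (\ref{HTcharges}).

\section{Boosts and the corner term}
\label{a:nogo}

For the frames (\ref{otherframes}), the exterior derivative of (\ref{potential0}) on the surface $\GG=0$ gives
\[
\Omega=\Omega_{\rm ADM}+\frac1{\kappa\gamma}\,\varpi(\delta_1\bar f,\delta_2\bar f)\,,\qquad
\varpi(\bar f,\bar f'):=\oint_{S^2}\epsilon^{AB}\,(\bar fn_A)\cdot(\bar f'n_B)\,.
\]
Since $\bar h_{rA}=0$, we have $\bar fn_A=(\frac12\bar h_{AB}+\theta_r\,\epsilon_{AB})\,n^B+\chi_A\,n$, with $\chi_A=\theta^B\epsilon_{BA}$. Therefore
\begin{equation}\label{varpi}
\varpi(\bar f,\bar f')=\oint\Big[\tfrac14\epsilon^{AC}\,\bar h_{AB}\,\bar h'_C{}^B+\tfrac12\big(\theta_r\,\bar h'^A{}_A-\theta'_r\,\bar h^A{}_A\big)+\epsilon^{AB}\chi_A\chi'_B\Big]\,.
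\end{equation}
Suppose that boosts lift to vector fields $\hat X_b$. Since $X_b$ preserves $\Omega_{\rm ADM}$, the lift must preserve $\varpi$. The form $\varpi$ has constant coefficients in $\bar f$, so for all tangent vectors
\begin{equation}\label{invariance}
\varpi\big(\delta_1(\hat X_b\bar f),\,\delta_2\bar f\big)+\varpi\big(\delta_1\bar f,\,\delta_2(\hat X_b\bar f)\big)=0\,.
\end{equation}

We work at a point with $e^i=\md x^i$ and $p=0$ at large $r$. Let $\delta_1$ be tangent to a family that agrees at large $r$ with the data on the graphs $t=\tau V(n)$ in Minkowski space, with $V$ even. These data have $\bar h=0$, so we may take $\delta_1\bar f=0$, while $\delta_1K_{ab}=\partial_a\partial_bV$. The components $rr$, $rA$ and $AB$ of $r^2\delta_1K$ are $0$, $-D_AV$ and $D_AD_BV$. In particular, $\delta_1\bar p^{rA}=-D^AV$.

From $X_bq=2NK+\mathcal L_{\vec N}q$ at order $1/r$ and (\ref{HTparameters}), the tensor $\delta_1(X_b\bar h)$ has only tangential components. They are
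\[
2b\,D_AD_BV-4D_{(A}\big(b\,D_{B)}V\big)=-2(D_AD_B+\sigma_{AB})(bV)\,,
\]
where we used $D_AD_Bb=-\sigma_{AB}b$. Every odd function $U$ is a sum of three functions of the form $-bV$, because $U=\sum_in_i(n_iU)$. Adding the corresponding instances of (\ref{invariance}), we find for each odd $U$ an element $\bar f_U\in\mathcal F$ such that
\begin{equation}\label{necessary}
\bar h_{AB}[\bar f_U]=2(D_AD_B+\sigma_{AB})U\,,\qquad\bar h_{rr}[\bar f_U]=0\,,\qquad\varpi(\bar f_U,\delta_2\bar f)=0
\end{equation}
for every tangent vector $\delta_2$. We now contradict (\ref{necessary}) in both cases.

In case (a), let $\delta_2$ be the frame rotation with $\theta'=\varphi\,n$ and $\varphi$ odd, so that $\theta'$ is even. Then (\ref{varpi}) gives
\[
\varpi(\bar f_U,\hat\theta')=-\oint\varphi\,(\Delta+2)U\,.
\]
This is nonzero when $\varphi=U$ is a real harmonic with $\ell=3$.

In case (b), let $\delta_2$ have the purely tangential metric part $\bar h'_{AB}=2D_{(A}\,\epsilon_{B)}{}^CD_C\psi$, with $\psi$ odd. This tensor is even and trace-free, and $D^AD^B\bar h'_{AB}=0$, so it solves the linearized Hamiltonian constraint. To see that it is tangent to $\PP_{\rm HT}$, take $p=0$ and
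\[
q_{ab}=\delta_{ab}+\tau\,\frac{\bar h'_{ab}}r+\tau^2\,\frac{u\,\delta_{ab}}{r^2}
\]
at large $r$. The $r^{-4}$ term of $\mathcal H$ vanishes if $(\Delta+2)u$ equals a certain even source, quadratic in $\bar h'$, and $\Delta+2$ is invertible on even functions.

We have $\epsilon_A{}^C\bar h'_{CB}=\sigma_{AB}\Delta\psi-2D_AD_B\psi$ and $D^AD^BD_AD_B\psi=\Delta(\Delta+1)\psi$. Hence the first term of (\ref{varpi}) equals $-\frac12\oint U\,\Delta(\Delta+2)\psi$.

The other terms depend on $L_\pm$. A rotation invariant differential operator from functions to functions is a polynomial in $\Delta$. One from functions to one-forms has the form $D_A\,\mathsf a(\Delta)+\epsilon_A{}^BD_B\,\mathsf b(\Delta)$, with polynomials $\mathsf a$ and $\mathsf b$. Both facts follow by induction on the order, because the principal symbol is an $SO(2)$ equivariant polynomial in a covector $k$. It is therefore a multiple of $|k|^{2j}$ in the first case, and a combination of $|k|^{2j}k_A$ and $|k|^{2j}\epsilon_A{}^Bk_B$ in the second.

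The maps $U\mapsto(\theta_r,\chi_A)$ and $\psi\mapsto(\theta'_r,\chi'_A)$ are operators of this kind. They annihilate the harmonics with $\ell=1$, since $\bar h$ and $\bar h'$ vanish for these. So all their polynomials contain the factor $\Delta+2$. The trace $\bar h^A{}_A=2(\Delta+2)U$ contains it as well. Each remaining term of (\ref{varpi}) thus carries this factor twice, and
\begin{equation}
\varpi(\bar f_U,\delta_2\bar f)=\oint U\Big[-\tfrac12\Delta(\Delta+2)+(\Delta+2)^2\,\mathsf p(\Delta)\Big]\psi
\end{equation}
for some polynomial $\mathsf p$. The polynomial in brackets has a simple zero at $\Delta=-2$, so it is not identically zero. It is therefore nonzero at $\Delta=-\ell(\ell+1)$ for all large odd $\ell$. Taking $U=\psi$ to be a real harmonic of such a degree contradicts (\ref{necessary}), and the proof is complete.

As a check, consider the admissible frames. For the same two metric perturbations, (\ref{Wdef}) gives $\theta_r=0$, $\chi_A=0$ and $\theta'_r=-\frac12\Delta\psi$. The second term of (\ref{varpi}) is then $+\frac12\oint U\,\Delta(\Delta+2)\psi$, which cancels the first, in agreement with (\ref{isotropy}).

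\end{document}
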